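\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\tz}{\tilde z}
\newcommand{\fs}{\mathfrak s}

\title{\bf A short proof of the global stability of viscous contact and rarefaction waves for compressible fluids of Korteweg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a one-dimensional heat-conducting fluid of Korteweg type whose viscosity, capillarity and heat conductivity depend on the density and the temperature. Chen and Sheng showed that, for adiabatic exponents near $1$, a weak viscous contact wave, alone or combined with two weak rarefaction waves, is stable under large perturbations. We give a short, self-contained proof. It also dispenses with their assumptions on the temperature derivatives of the capillarity and on the ratio of viscosity to heat conductivity. The main steps are to freeze the temperature in the viscous and capillary stresses and to use a cancellation between the momentum and temperature equations at the highest order.
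\end{abstract}

\section{Introduction}

In Lagrangian coordinates, a one-dimensional viscous, heat-conducting fluid with internal capillarity obeys
\begin{equation}\label{sys}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\Big(\frac{\mu u_x}{v}\Big)_x+K_x,\\
&\Big(C_v-\frac\theta2\kappa_{\theta\theta}\frac{v_x^2}{v^5}\Big)\theta_t+pu_x
=\Big(\frac{\tilde\alpha\theta_x}{v}\Big)_x+\frac{\mu u_x^2}{v}+F.
\end{aligned}\right.
\end{equation}
We write $z=(v,u,\theta)$ for the specific volume, velocity and temperature, and prescribe
\begin{equation}\label{data}
z(0,x)=(v_0,u_0,\theta_0)(x),\qquad z(t,\pm\infty)=z_\pm=(v_\pm,u_\pm,\theta_\pm).
\end{equation}
The viscosity $\mu$, the capillarity $\kappa$ and the heat conductivity $\tilde\alpha$ are smooth positive functions of $(v,\theta)\in(0,\infty)^2$, and
\[
K=-\frac{\kappa v_{xx}}{v^5}+\frac{5\kappa-v\kappa_v}{2v^6}v_x^2-\frac{\kappa_\theta v_x\theta_x}{v^5},\qquad
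F=\frac{\theta\kappa_\theta v_xu_{xx}}{v^5}+\frac{v\kappa_{v\theta}-\kappa_\theta}{2v^6}\theta u_xv_x^2 .
\]
The gas is polytropic, with gas constant $R>0$ and adiabatic exponent $\gamma>1$. We set
\[
\delta=\gamma-1,\qquad p=\frac{R\theta}{v},\qquad C_v=\frac R\delta,\qquad
\nu=\frac\mu v,\qquad k=\frac\kappa{v^5},\qquad \beta=\frac{\tilde\alpha}{v}.
\]

Models of this kind go back to van der Waals and Korteweg, and owe their modern form to Dunn and Serrin \cite{DS}. For small data, global solutions were constructed by Hattori and Li \cite{HL} and by Danchin and Desjardins \cite{DD}. Chen and Xiao \cite{CX} proved the stability of the viscous contact wave, and Han and Kim \cite{HK} recently treated its superposition with a rarefaction wave and a shock.

For large data, we mention the weak solutions of the isothermal system in \cite{BDL,GL} and the smooth nonisothermal solutions of Chen, He and Zhao \cite{CHZ}. The stability of contact and composite waves of \eqref{sys} under large perturbations, called \emph{global stability}, is due to Chen and Sheng \cite{CS}. Theirs is the only proof we know of, and our purpose is to give a simpler one.

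Suppose first that $z_\pm$ are joined by a contact discontinuity of the Euler equations, that is,
\begin{equation}\label{cd}
u_-=u_+,\qquad R\theta_-/v_-=R\theta_+/v_+=:p_+ .
\end{equation}
The problem
\begin{equation}\label{diff}
\Theta_t=\delta\big(D(\Theta)\Theta_x\big)_x,\qquad \Theta(t,\pm\infty)=\theta_\pm,\qquad
D(\Theta)=\frac{p_+\,\tilde\alpha(R\Theta/p_+,\Theta)}{\gamma R^2\Theta},
\end{equation}
has a unique solution depending only on $x/\sqrt{1+t}$, and this solution is monotone \cite{DP}. The \emph{viscous contact wave} is $Z=(V,U,\Theta)$, where
\begin{equation}\label{contact}
V=\frac{R\Theta}{p_+},\qquad U=u_-+\frac{\delta R}{p_+}D(\Theta)\Theta_x .
\end{equation}

\begin{Theorem}[Viscous contact wave]\label{T1}
Assume \eqref{cd}, and let $Z$ be the wave \eqref{contact}. Fix positive numbers $m_0,N_0,\underline V,\overline V,\underline\Theta,\overline\Theta$, and suppose the following.
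\begin{itemize}
\item[(i)] $|\theta_+-\theta_-|\le m_0\delta$.
\item[(ii)] $\|v_0-V(0)\|_{H^2}+\|u_0-U(0)\|_{H^1}+\delta^{-1/2}\|\theta_0-\Theta(0)\|_{H^1}\le N_0$.
\item[(iii)] $\underline V\le v_0,V\le\overline V$ and $\underline\Theta\le\theta_0,\Theta\le\overline\Theta$.
\item[(iv)] Let $\mu_1(v),\kappa_1(v)$ be the minima of $\mu,\kappa$ over $\theta\in[\underline\Theta/2,2\overline\Theta]$, and let $\Phi(s)=s-1-\ln s$. The function
\begin{equation}\label{kanel}
\Psi(v)=\int_1^v\sqrt{\Phi(s)}\,\Big(\frac{\mu_1(s)}s+\frac{\sqrt{\kappa_1(s)}}{s^{5/2}}\Big)ds
\quad\text{maps $(0,\infty)$ onto $\R$.}
\end{equation}
Moreover, with $\fs=\sqrt{\nu k}$, one of the following holds identically:
\begin{gather}
f:=\fs_v^2-\tfrac23(\fs\fs_v)_v+\tfrac13\big(k\nu_v+\tfrac12\nu k_v\big)_v-\tfrac12\nu_vk_v\le0,\label{f}\\
g:=3\kappa\mu+2v\kappa\mu_v-v\mu\kappa_v=0.\label{g}
\end{gather}
\end{itemize}
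There are $\delta_0,C_0>0$, determined by the fixed numbers, $R$ and the coefficient functions, such that for $0<\delta\le\delta_0$ the problem \eqref{sys}--\eqref{data} has a unique global solution with
\begin{gather}
z-Z\in C_b\big([0,\infty);H^2\times H^1\times H^1\big),\qquad
(z-Z)_x\in L^2\big(0,\infty;H^2\times H^1\times H^1\big),\label{c1}\\
C_0^{-1}\le v\le C_0,\qquad \underline\Theta/2\le\theta\le2\overline\Theta .\label{c2}
\end{gather}
This solution satisfies
\begin{equation}\label{c3}
\lim_{t\to\infty}\|(z-Z)(t)\|_{L^\infty}=0 .
\end{equation}
\end{Theorem}

\begin{Remark}
We compare these hypotheses with those of \cite[Theorem 1.1]{CS}.
\begin{itemize}
\item[(1)] There it is also assumed that $\mu/\tilde\alpha$ is bounded, that $|\kappa_\theta|$ is small and that $\kappa_{\theta\theta}<0$. We need none of this. The functions $f$ and $g$ are those of \cite{CS}, with $f$ rewritten in terms of $\nu$ and $k$.
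\item[(2)] Condition \eqref{kanel} covers both growth alternatives of \cite{CS}. The first is $\mu_1\sim v^{-a}$ at $0$ and $\mu_1\sim v^{-b}$ at $\infty$, with $a\ge0$ and $b\le\frac12$. The second is $\kappa_1\sim v^{c}$ at $0$ and $\kappa_1\sim v^{d}$ at $\infty$, with $c\le3$ and $d\ge2$.

In the second we have corrected a misprint: the arXiv text has the exponents $-c$ and $-d$. With those signs, the integral used to bound $v$ in \cite[Lemma 3.4]{CS} converges at infinity and yields no upper bound. With the signs above, it diverges at both ends exactly in the stated range $c\le3$, $d\ge2$. We make no claim for the misprinted signs.
\end{itemize}
\end{Remark}

Now suppose that the Riemann solution consists of a 1-rarefaction wave from $z_-$ to $z^m_-$, a contact discontinuity from $z^m_-$ to $z^m_+$, and a 3-rarefaction wave from $z^m_+$ to $z_+$. Thus the states $z_\pm^m=(v_\pm^m,u^m,\theta^m_\pm)$ have equal pressures, $v_\pm^m\ge v_\pm$, and $z^m_\pm$ lies on the curve
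\begin{equation}\label{curve}
\theta=\theta_\pm\Big(\frac{v_\pm}v\Big)^{\delta},\qquad
u=u_\pm-\int_{v_\pm}^v\lambda_\pm(s)\,ds,\qquad
\lambda_\pm(v)=\pm\big(\gamma R\theta_\pm v_\pm^\delta v^{-\gamma-1}\big)^{1/2}.
\end{equation}
The strength of the rarefaction waves is $\sigma=|v_-^m-v_-|+|v_+^m-v_+|$.

Following \cite{MN}, let $Z^r_\pm=(V^r_\pm,U^r_\pm,\Theta^r_\pm)$ be the smooth solution of the Euler equations, with values on \eqref{curve}, for which $B=\lambda_\pm(V_\pm^r)$ solves
\[
B_t+BB_x=0,\qquad B(0,x)=B_0(x)=\tfrac12(B_r+B_l)+\tfrac12(B_r-B_l)\tanh x .
\]
Here $B_l\le B_r$ are the values of $\lambda_\pm$ at the left and right states of the wave. Let $Z^c$ be the viscous contact wave from $z^m_-$ to $z^m_+$, and put
\begin{equation}\label{composite}
Z=(V,U,\Theta)=Z^r_-+Z^c+Z^r_+-z^m_--z^m_+ .
\end{equation}

\begin{Theorem}[Composite wave]\label{T2}
Let $Z$ be given by \eqref{composite}, and assume {\rm(i)--(iv)}. There are $\delta_0,C_0>0$, with the same dependence as in Theorem \ref{T1}, such that for $0<\delta\le\delta_0$ and $\sigma\le\delta_0$ the problem \eqref{sys}--\eqref{data} has a unique global solution satisfying \eqref{c1}--\eqref{c3}.
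\end{Theorem}

\begin{Remark}
In the setting of \cite[Theorem 1.2]{CS}, the intermediate states satisfy $\sigma\le C|\theta_+-\theta_-|\le Cm_0\delta$. Our condition on $\sigma$ is then a consequence of the smallness of $\delta$.
\end{Remark}

Let us describe the proof. From \cite{CS} we keep the general plan: a relative entropy estimate, an estimate of $\nu v_x$ based on \eqref{f} or \eqref{g}, and Kanel's argument \cite{Ka}. Three changes remove most of the computations.
\begin{itemize}
\item[1.] Since $\theta-\theta_-=O(\delta^{1/2})$, we replace $\nu(v,\theta)$ and $k(v,\theta)$ by their values at $\theta_-$ \emph{before} making any energy estimate. The error is small in $L^2_{t,x}$. These coefficients then produce no terms containing $\theta_t$, and such terms account for the long expansions in \cite{CS}.
\item[2.] The contact wave requires a Gaussian-weighted estimate, for which we use the two-multiplier method of Huang, Li and Matsumura \cite{HLM}. We apply it to the exact differences of pressure and entropy, as is also done in \cite{Hyp} for a different system. All heat sources then enter through one expression with the prefactor $\delta$. We estimate that expression once, and a crude bound suffices.
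\item[3.] At the highest order, the two coupling terms containing $\kappa_\theta$ cancel. We measure the higher dissipation on $z$ instead of $z-Z$, so the large quantity $V_{xxx}$ never enters the a priori estimates. One bootstrap assumption is then enough.
\end{itemize}

Taking $\gamma$ near $1$ in order to admit large data is an idea of Nishida and Smoller \cite{NS}. For the Navier--Stokes equations it was applied to temperature-dependent coefficients in \cite{LYZZ}, to contact waves in \cite{Ho}, and to composite waves in \cite{HLi}. Large-data results for those equations with general $\gamma$ can be found in \cite{HW,WZ}.

Section 2 collects estimates for the individual waves. Section 3 proves Theorem \ref{T1} from a short list of properties of $Z$, and Section 4 checks this list for the composite wave. The Appendix proves local existence.

\medskip
\noindent{\bf Notations.} We assume $\delta,\sigma\le1$. The constants $c,C>0$ depend only on $R$, the fixed numbers in Theorem \ref{T1} and the coefficient functions. We write $\|\cdot\|$ for the norm of $L^2(\R)$, and $\|\cdot\|_{a,b}$ for that of $L^a(0,T;L^b(\R))$. The symbols $\int$ and $\iint$ denote integrals over $\R$ and over $[0,t]\times\R$, where $t\le T$ is arbitrary. Finally, $[A]_0^t=A(t)-A(0)$.

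\section{Preliminaries}

The two lemmas below are standard \cite{Ho,HLM,MN}. We include proofs because uniformity in $\delta$ matters.

\begin{Lemma}\label{Lc}
Under {\rm(i)}, the wave \eqref{contact} satisfies $V_t=U_x$ and $C_v\Theta_t+p_+U_x=(\beta(V,\Theta)\Theta_x)_x$. With $\xi=x/\sqrt{\delta(1+t)}$, there is $c_0>0$, independent of $\delta$, such that for $j=1,2,3$
\begin{gather*}
|\partial_x^j(V,\Theta)|+\delta^{-1}|\partial_x^{j-1}(U-u_-)|\le C\delta^{1-j/2}(1+t)^{-j/2}e^{-2c_0\xi^2},\\
|U_t|\le C\delta^{3/2}(1+t)^{-3/2}e^{-2c_0\xi^2}.
\end{gather*}
\end{Lemma}

\begin{proof}
The identities follow from \eqref{diff} and \eqref{contact}. As a function of $\xi$, the flux $Q=D(\Theta)\Theta_\xi$ solves $Q_\xi=-\xi Q/(2D(\Theta))$, and $c\le D(\Theta)\le C$. Hence $Q$ has one sign, and
\[
|Q(0)|e^{-C\xi^2}\le|Q|\le|Q(0)|e^{-c\xi^2}.
\]
Integrating the lower bound gives $|Q(0)|\le C|\theta_+-\theta_-|\le C\delta$. The upper bound and differentiation of the equation for $Q$ give the estimates.
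\end{proof}

From now on,
\[
w(t,x)=(1+t)^{-1/2}e^{-c_0\xi^2}.
\]

\begin{Lemma}\label{Lr}
The waves $Z^r=Z_\pm^r$ satisfy $U^r_x\ge0$, $|\Theta^r_x|\le C\delta|V^r_x|$, $\|Z^r_x\|_{L^1}\le C\sigma$ and
\[
\|Z_x^r\|_{L^\infty}+\|(Z^r_{xx},Z^r_{xxx})\|_{L^1\cap L^\infty}\le\frac{C\sigma}{1+\sigma t}.
\]
There is $\lambda>0$, independent of $\delta$ and $\sigma$, such that
\[
|Z^r_\pm-z^m_\pm|+|(Z^r_\pm)_x|+|(Z^r_\pm)_{xx}|\le C\sigma e^{2(\pm x-2\lambda t)}.
\]
\end{Lemma}

\begin{proof}
The wave $Z^r$ is a smooth function of $B$, uniformly in $\delta$. By \eqref{curve}, $U^r_x=2V^rB_x/(\gamma+1)$ and $\Theta^r_x=-\delta\Theta^rV^r_x/V^r$. We have $B_r-B_l\le C\sigma$, the function $B_0'(y)$ is comparable to $(B_r-B_l)e^{-2|y|}$, and $|B_0''|+|B_0'''|\le CB_0'$. Along the characteristic $x=y+tB_0(y)$,
\[
B=B_0(y),\qquad B_x=\frac{B_0'}{1+tB_0'},\qquad |B_{xx}|+|B_{xxx}|\le\frac{CB_0'}{(1+tB_0')^3}.
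\]
The norm bounds follow, using $dx=(1+tB_0')\,dy$ and $\int B_0'(1+tB_0')^{-2}dy\le C\sigma/(1+\sigma t)$. For the last bound, choose $\lambda$ with $|B|\ge2\lambda$, so that $\pm y\le\pm x-2\lambda t$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Reformulation of the problem}

Let $\delta^{1/2}\le\eta\le1$ and $r(t)=\eta/(1+\eta t)$. Then $\eta/(1+t)\le r\le1/(1+t)$, and $r\to0$ in $L^a(0,\infty)$ as $\eta\to0$, for each $a>1$. For a smooth profile $Z$ with limits $z_\pm$, put
\[
P=\frac{R\Theta}V,\qquad \bar q=C_v\Theta_t+PU_x,\qquad G=U_t+P_x,\qquad H=\bar q-\big(\beta(V,\Theta)\Theta_x\big)_x .
\]
We call $Z$ \emph{$\eta$-admissible} if there is a function $E(t,x)$ such that
\begin{gather}
V_t=U_x,\quad \|\Theta_x\|_{L^1}\le C\delta,\quad \|Z_x\|_{L^1}\le C\eta,\quad
\|Z_{xx}\|\le C\big(\delta^{1/4}(1+t)^{-3/4}+r\big),\label{A1}\\
|Z_x|\le C\big(\delta^{1/2}(1+t)^{1/2}w^2+r\big),\qquad -C\delta w^2\le U_x\le Cr,\label{A2}\\
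|G|+|H|+|U_{xx}|+|U_x||Z_x|\le E,\quad |\bar q|\le Cw^2+E,\quad \|E\|_{L^1}+\|E\|\le Cr,\label{A3}
\end{gather}
and if $\|V_{xxx}\|\in L^2\cap L^\infty(0,\infty)$. The last condition need not be uniform in $\delta$. An admissible profile satisfies
\begin{equation}\label{A4}
|Z_x|\le C(\delta^{1/2}w+r),\quad |U_x|\le Cr,\quad |\Theta-\theta_-|+\|\Theta_x\|^2\le C\delta,\quad
\|Z_x\|^2\le \frac{C\eta}{\sqrt{1+t}} .
\end{equation}

By Lemma \ref{Lc}, the contact wave is admissible with $\eta=\delta^{1/2}$, $G=U_t$, $H=0$ and
\begin{equation}\label{Ec}
E=E^c:=C\delta^{1/2}(1+t)^{-1/2}w^2 .
\end{equation}
So Theorem \ref{T1} is a special case of the following statement.

\begin{Theorem}\label{T3}
There are $\eta_0,C_0>0$ such that, if $Z$ is $\eta$-admissible with $\eta\le\eta_0$ and {\rm(ii)--(iv)} hold, then \eqref{sys}--\eqref{data} has a unique global solution satisfying \eqref{c1}--\eqref{c3}.
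\end{Theorem}

Write $\tz=(\phi,\psi,\zeta)=z-Z$ and $\pi=p-P$. Then $\phi_t=\psi_x$, and
\begin{gather}
\psi_t+\pi_x=(\nu u_x+K)_x-G,\qquad K=-kv_{xx}-\tfrac12k_vv_x^2-k_\theta v_x\theta_x,\label{mom}\\
q:=C_v\theta_t+pu_x=(\beta\theta_x)_x+\theta k_\theta v_xu_{xx}+nu_x+\tfrac12\theta k_{\theta\theta}v_x^2\theta_t .\label{heat}
\end{gather}
Here $n=\nu u_x+\ell(v,\theta)v_x^2$ with a smooth function $\ell$, whose form is irrelevant. We denote the coefficient of $\theta_t$ in \eqref{sys} by $\mathcal C=C_v-\frac12\theta k_{\theta\theta}v_x^2$.

For a compact time interval $I$, let $X(I)$ be the Banach space of those $\tz$ for which $\phi_t=\psi_x$ and
\[
\tz\in C(I;H^2\times H^1\times H^1)\cap L^2(I;H^3\times H^2\times H^2),\qquad \tz_t\in L^2(I;L^2),
\]
with the sum of the three norms. The energy identities below hold in this class by density of smooth functions. Set
\begin{align*}
W&=\int_0^T\!\!\int w^2(\delta\phi^2+\delta\psi^2+\zeta^2),\\
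\mathcal N(T)&=\sup_{t\le T}\Big(\|\phi\|_{H^2}^2+\|\psi\|_{H^1}^2+\delta^{-1}\|\zeta\|_{H^1}^2\Big)
+\|(\tz_x,z_{xx},v_{xxx})\|_{2,2}^2+W .
\end{align*}

\begin{Proposition}[Local existence]\label{P1}
Fix $\delta$, an admissible $Z$ and $L\ge1$. There is $\tau>0$ with the following property. Suppose that data at a time $t_0\ge0$ satisfy $\|\tz\|_{H^2\times H^1\times H^1}\le L$ and $v,\theta,\mathcal C\ge1/L$. Then \eqref{sys} has a unique solution with these data such that $\tz\in X([t_0,t_0+\tau])$ and $v,\theta,\mathcal C\ge1/(2L)$.
\end{Proposition}

\begin{Proposition}[A priori estimates]\label{P2}
Assume {\rm(ii)--(iv)}, and let $Z$ be $\eta$-admissible. There is a constant $C_0$ such that, for every $M\ge1$, the following holds when $\eta$ is smaller than some $\eta(M)>0$ independent of $T$. If a solution with $\tz\in X([0,T])$ satisfies
\begin{equation}\label{boot}
\mathcal N(T)\le M,\qquad M^{-1}\le v\le M,
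\end{equation}
then $\mathcal N(T)\le C_0$, $\mathcal C\ge C_v/2$, and \eqref{c2} holds on $[0,T]$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{T3}]
Enlarge $C_0$ so that $\mathcal N(0)\le C_0$ and $C_0^{-1}\le v_0\le C_0$. Take $M=2C_0$ and $\eta_0=\eta(M)$. As long as \eqref{boot} holds, it holds with $M/2$ in place of $M$, and Proposition \ref{P1} extends the solution by a fixed time. By continuity, the solution is global, $\mathcal N(\infty)\le C_0$, and \eqref{c2} holds. Since $Z_{xx},V_{xxx}\in L^2_{t,x}$, we obtain \eqref{c1}.

If a second solution in the class \eqref{c1} agrees with ours at some time, then for a short while afterwards it has $\mathcal C\ge C_v/4$, and hence lies in $X$. Uniqueness therefore follows from Proposition \ref{P1}.

The equations $\phi_t=\psi_x$, \eqref{mom} and $C_v\zeta_t=q-\bar q-p\psi_x-\pi U_x$ show that $\tz_t\in L^2_{t,x}$; for $q$ we use \eqref{big} and \eqref{thetat} below. Thus both $\|\tz_x\|^2$ and its derivative $-2\int\tz_t\cdot\tz_{xx}$ are integrable on $(0,\infty)$. It follows that $\|\tz\|_{L^\infty}^2\le\|\tz\|\|\tz_x\|\to0$.
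\end{proof}

\subsection{Energy estimates}

We now prove Proposition \ref{P2}, so we assume \eqref{boot}. The constants $c,C$ remain \emph{independent of $M$}, whereas the constants implied by $\lesssim$ and $O(\cdot)$ may depend on $M$. By $o(1)$ we mean a quantity that tends to $0$ with $\eta$ for fixed $M$, uniformly in $t$, $T$ and the solution. We take $\eta$ so small that each of the finitely many such quantities below is at most $1$.

By \eqref{boot} and \eqref{A4},
\begin{equation}\label{point}
|\zeta|+|\theta-\theta_-|\lesssim\delta^{1/2},\qquad |\tz|+|v_x|\lesssim1 .
\end{equation}
For small $\eta$ this already gives $\underline\Theta/2\le\theta\le2\overline\Theta$ and $\mathcal C\ge C_v/2$. In particular, every smooth function of $(v,\theta)$ is $O(1)$.

We shall express the error terms through
\[
\Lambda=|z_{xx}|+|z_x|^2,\qquad \Gamma=|Z_x||\tz|,\qquad \tilde E=E+|U_x||\tz_x| .
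\]
For any smooth function $A$ of volume and temperature,
\[
|A(z)-A(Z)|\lesssim|\tz|,\qquad |(A(z)-A(Z))_x|\lesssim|\tz_x|+\Gamma,\qquad |(A(z)U_x)_x|\lesssim\tilde E .
\]
The inequality $\|\chi\|_{L^\infty}^2\le\|\chi\|\|\chi_x\|$ implies
\[
\|\chi\|_{4,\infty}^2\le\|\chi\|_{\infty,2}\|\chi_x\|_{2,2},\qquad
\|\chi\|_{2,\infty}^2\le\|\chi\|_{2,2}\|\chi_x\|_{2,2},\qquad
\|\chi\|_{4,4}^4\le\|\chi\|_{6,2}^3\|\chi_x\|_{2,2}.
\]
In both norms $\|\cdot\|_{\infty,2}$ and $\|\cdot\|_{6,2}$, the function $\tz_x$ is $O(1)$, while $Z_x$ and $\zeta_x$ are $o(1)$. Together with \eqref{A1}--\eqref{A4}, this gives
\begin{gather}
\|(\tz,z_x)\|_{4,\infty}+\|(u_x,v_{xx})\|_{2,\infty}+\|\Lambda\|_{2,2}\lesssim1,\label{big}\\
\|\zeta\|_{4,\infty}+\|\theta_x\|_{\infty,2}
+\big\|\big(\theta_xz_x,\ \zeta Z_x,\ Z_{xx},\ |Z_x|^2,\ E\big)\big\|_{2,2}+\|\tilde E\|_{4/3,1}=o(1).\label{small}
\end{gather}
Here we used $\|\zeta Z_x\|_{2,2}^2\lesssim\delta W+\eta$. We also used $\|U_x\tz_x\|_{4/3,1}\le\|U_x\|_{4,2}\|\tz_x\|_{2,2}$ and $\|U_x\|^2\le\|E\|_{L^1}\le Cr$.

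By H\"older's inequality, $\iint\tilde E|\chi|=o(1)$ whenever $\|\chi\|_{4,\infty}\lesssim1$. Hence \eqref{A3} and \eqref{A4} give
\begin{equation}\label{Gamma}
\iint\Gamma^2+\iint|\bar q|(\delta\phi^2+\delta\psi^2+\zeta^2)\lesssim W+o(1)\lesssim1 .
\end{equation}

Define the frozen coefficients and the frozen capillary stress by
\[
\nu_*(v)=\nu(v,\theta_-),\qquad k_*(v)=k(v,\theta_-),\qquad K_*=-k_*v_{xx}-\tfrac12k_*'v_x^2 .
\]
The first lemma handles the nonlinear sources in all the lower order estimates.

\begin{Lemma}\label{Ltest}
Let $\chi\in L^2(0,T;H^1)$.
\begin{itemize}
\item[(a)] If $\|\chi\|_{4,\infty}+\|\chi_x\|_{2,2}\lesssim1$, then
\[
\iint\chi(\psi_t+\pi_x)=-\iint(\nu_*\psi_x+K_*)\chi_x+o(1).
\]
\item[(b)] Let $J=\beta\theta_x-\beta(V,\Theta)\Theta_x$, so that $J=\beta\zeta_x+O(\Gamma)$. Then
\[
\Big|\iint\chi(q-\bar q)+\iint J\chi_x\Big|\lesssim\|\chi\|_{\infty,\infty}+\|\chi Z_x\|_{2,2}+\|\chi\|_{4,\infty}.
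\]
In particular, $\big|\iint\chi(q-\bar q)\big|\lesssim1+\|\chi_x\|_{2,2}$ if $|\chi|\lesssim|\tz|$.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{mom} and \eqref{point},
\[
\psi_t+\pi_x=(\nu_*\psi_x+K_*+e_1)_x+O(\tilde E),\qquad
|e_1|\lesssim\delta^{1/2}(|\psi_x|+\Lambda)+|v_x\theta_x|,
\]
where $e_1=(\nu-\nu_*)\psi_x+K-K_*$. Since $\|e_1\|_{2,2}=o(1)$, this proves (a).

The third equation of \eqref{sys} and $\mathcal C\ge C_v/2$ give $|\theta_t|\lesssim\delta(|u_x|+\Lambda)$. Therefore
\begin{equation}\label{thetat}
|v_x\theta_t|\lesssim\delta\Lambda .
\end{equation}
It now follows from \eqref{heat} that
\[
|q-\bar q-J_x|\lesssim u_x^2+|v_x|\Lambda+E\lesssim(\psi_x^2+|\phi_x|\Lambda)+|Z_x|\Lambda+E .
\]
The bracket is $O(1)$ in $L^1_{t,x}$. So (b) follows from H\"older's inequality and \eqref{big}--\eqref{Gamma}.
\end{proof}

\begin{Lemma}[Weighted estimate]\label{LW}
We have $W\lesssim\delta^{1/2}$. Consequently, the left side of \eqref{Gamma} is $o(1)$.
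\end{Lemma}

\begin{proof}
Let $h=\ln(\theta/\Theta)+\delta\ln(v/V)$, so that $C_vh$ is the difference of the entropies. The definitions of $q$ and $\bar q$ give
\begin{align}
\pi_t&=-\frac{\gamma p}v\psi_x-\gamma\Big(\frac pv-\frac PV\Big)U_x+\frac\delta v\Big(q-\bar q-\frac{\bar q\phi}V\Big),\label{pit}\\
h_t&=\frac{\delta}{R\theta}\Big(q-\bar q-\frac{\bar q\zeta}\Theta\Big).\label{ht}
\end{align}

We begin with $\pi$ and $\psi$. The weight $\varrho=(1+t)^{-1/2}\arctan\big(x/\sqrt{1+t}\big)$ satisfies
\[
|\varrho|\le C(1+t)^{-1/2},\qquad|\varrho_t|\le C(1+t)^{-3/2},\qquad \varrho_x=(1+t+x^2)^{-1}\ge cw^2 .
\]
Apply Lemma \ref{Ltest}(a) to $\varrho\pi$ and Lemma \ref{Ltest}(b) to $\varrho\psi/v$. Both functions have $x$-derivatives that are $O(1)$ in $L^2_{t,x}$. Using \eqref{pit} and \eqref{Gamma}, and integrating by parts, we get
\begin{align*}
\iint\varrho\pi\psi_t&=\frac12\iint\varrho_x\pi^2+O(1),\\
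\iint\varrho\psi\pi_t&=\frac\gamma2\iint\varrho_x\frac pv\psi^2
+O\Big(1+\iint|\varrho|\big(|\tz_x|+|Z_x|\big)|\tz|^2\Big).
\end{align*}
The left sides add up to $[\int\varrho\psi\pi]_0^t-\iint\varrho_t\psi\pi=O(1)$. Moreover, by \eqref{big} and \eqref{A2},
\begin{gather*}
\iint|\varrho||\tz_x||\tz|^2\le\|\varrho\|_{4,\infty}\|\tz\|_{4,\infty}\|\tz\|_{\infty,2}\|\tz_x\|_{2,2}\lesssim1,\\
\iint|\varrho||Z_x||\tz|^2\lesssim\iint\big(\delta^{1/2}w^2+(1+t)^{-3/2}\big)|\tz|^2\lesssim\delta^{-1/2}W+1 .
\end{gather*}
Since $W\le M$, we conclude that
\begin{equation}\label{acoustic}
\iint w^2(\pi^2+\psi^2)\lesssim\delta^{-1/2}.
\end{equation}

For $h$ we use the bounded weight $\omega=\int_{-\infty}^\xi e^{-c_0s^2}ds$. It satisfies $\omega_x=\delta^{-1/2}w$ and $4c_0\omega_t=\delta\omega_{xx}$, whence
\[
\Big[\frac12\int h^2\omega^2\Big]_0^t+\frac1{4c_0}\iint w^2h^2
=\iint\omega^2hh_t-\frac{\delta^{1/2}}{2c_0}\iint\omega whh_x .
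\]
As $|h|\lesssim|\zeta|+\delta|\phi|$, we have $\|h(0)\|^2\lesssim\delta$ and $\|wh\|_{2,2}\lesssim1$. Also $\|h_x\|_{2,2}\lesssim1$, so the last term is $O(\delta^{1/2})$. The function $\chi=\omega^2h/\theta$ satisfies $\|\chi_x\|_{2,2}\lesssim\delta^{-1/2}$. By \eqref{ht}, Lemma \ref{Ltest}(b) and \eqref{Gamma}, the first term on the right is therefore $O(\delta^{1/2})$ as well. Thus
\begin{equation}\label{entropy}
\iint w^2h^2\lesssim\delta^{1/2}.
\end{equation}

Finally, $\gamma\ln(v/V)=h-\ln(p/P)$ and $\gamma\ln(\theta/\Theta)=h+\delta\ln(p/P)$. Hence $\delta\phi^2+\zeta^2\lesssim h^2+\delta\pi^2$, and the lemma follows from \eqref{acoustic} and \eqref{entropy}.
\end{proof}

\begin{Lemma}[Basic energy estimate]\label{LE}
Let $\mathcal E=R\Theta\Phi(v/V)+\frac12\psi^2+C_v\Theta\Phi(\theta/\Theta)$. Then
\[
\int\Big(\mathcal E+\frac12k_*v_x^2\Big)+\iint\Big(\nu_*\psi_x^2+\frac{\beta\Theta}{\theta^2}\zeta_x^2\Big)\le C .
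\]
\end{Lemma}

\begin{proof}
Write $\mathcal E=\frac12\psi^2+P\phi+C_v(\zeta-\Theta h)$ and differentiate, using \eqref{ht} and
\[
C_v\zeta_t=q-\bar q-p\psi_x-\pi U_x,\qquad C_v\Theta_t=\bar q-PU_x,\qquad VP_t=\delta\bar q-\gamma PU_x .
\]
This gives the relative entropy identity (compare \cite{HLM})
\[
\mathcal E_t=\psi\psi_t-\pi\psi_x+\frac\zeta\theta(q-\bar q)
-PU_x\Big(\gamma\Phi\Big(\frac vV\Big)+\Phi\Big(\frac pP\Big)\Big)
+\bar q\Big(\delta\Phi\Big(\frac vV\Big)-\Phi\Big(\frac\Theta\theta\Big)\Big).
\]
Since $U_x\ge-C\delta w^2$, the last two terms are bounded above by $O\big((w^2+|\bar q|)(\delta\phi^2+\zeta^2)\big)$. The integral of this bound is $o(1)$ by Lemma \ref{LW}.

Next, $\int K_*\chi=\int(k_*v_x\chi_x+\frac12k_*'v_x^2\chi)$ for $\chi\in H^1$. Taking $\chi=\psi_x=v_t-U_x$ gives
\[
\int K_*\psi_x=\frac12\frac d{dt}\int k_*v_x^2+O\Big(\int|v_x|\tilde E\Big).
\]
So Lemma \ref{Ltest}(a) yields
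\[
\iint(\psi\psi_t-\pi\psi_x)=-\iint\nu_*\psi_x^2-\Big[\frac12\int k_*v_x^2\Big]_0^t+o(1).
\]

For $\chi=\zeta/\theta$, the right side in Lemma \ref{Ltest}(b) is $o(1)$ by \eqref{point} and \eqref{small}. Moreover $\chi_x=\Theta\zeta_x/\theta^2+O(\Gamma)$, and $\|\Gamma\|_{2,2}=o(1)$ by Lemma \ref{LW}. Hence
\[
\iint\frac\zeta\theta(q-\bar q)=-\iint\frac{\beta\Theta}{\theta^2}\zeta_x^2+o(1).
\]
We add these relations and note that the initial terms are at most $C$, by (ii) and (iii).
\end{proof}

We turn to the specific volume. Hypothesis (iv) is used only in the next lemma.

\begin{Lemma}\label{LV}
We have $C^{-1}\le v\le C$ and
\begin{equation}\label{low}
\|(\phi,\psi,\delta^{-1/2}\zeta,v_x)\|_{\infty,2}+\|(\tz_x,v_{xx})\|_{2,2}\le C .
\end{equation}
\end{Lemma}

\begin{proof}
First we check, as in \cite{CS}, that
\[
\mathcal D:=-\int K_*(\nu_*v_x)_x=\int\big(k_*v_{xx}+\tfrac12k_*'v_x^2\big)\big(\nu_*v_{xx}+\nu_*'v_x^2\big)\ge0 .
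\]
Condition \eqref{g} says that $k_v/k=2\nu_v/\nu$, and then the integrand is $(k_*/\nu_*)|(\nu_*v_x)_x|^2$. Under \eqref{f}, the rule $\int A(v)v_x^2v_{xx}=-\frac13\int A'(v)v_x^4$ gives
\[
\mathcal D=\int\Big(\big|(\fs(v,\theta_-)v_x)_x\big|^2-f(v,\theta_-)v_x^4\Big)\ge0 .
\]

Now put $y=\nu_*(v)v_x-\nu_*(V)V_x=\nu_*\phi_x+O(\Gamma)$. Then $\|y\|_{4,\infty}+\|y_x\|_{2,2}\lesssim1$, and
\[
y_t=\big(\nu_*(v)u_x-\nu_*(V)U_x\big)_x=(\nu_*\psi_x)_x+O(\tilde E).
\]
Multiply this by $y-\psi$, and use Lemma \ref{Ltest}(a) with $\chi=y$. We get
\[
\Big[\int\Big(\frac{y^2}2-\psi y\Big)\Big]_0^t=\iint\big(\nu_*\psi_x^2+y\pi_x+K_*y_x\big)+o(1).
\]
Here $\pi_x=(R\zeta_x-p\phi_x)/v+O(\Gamma)$, and $\|(\nu_*(V)V_x)_x\|_{2,2}=o(1)$ by \eqref{small}. By Young's inequality and Lemmas \ref{LW} and \ref{LE},
\begin{equation}\label{BD}
\frac14\|y\|^2+\int_0^t\mathcal D+\iint\frac{\nu_*p}{2v}\phi_x^2\le C+\iint\frac{R\nu_*}{2\theta}\zeta_x^2 .
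\end{equation}
Where $|\phi|\le\underline V/2$, the pair $(v,\theta)$ lies in a compact set independent of $M$. Therefore
\[
\frac{R\nu_*}{2\theta}\le C\frac{\beta\Theta}{\theta^2}+O(\phi^4)\qquad\text{everywhere.}
\]
Since $\iint\phi^4\zeta_x^2\le\|\phi\|_{4,\infty}^4\|\zeta_x\|_{\infty,2}^2\lesssim\delta$, Lemma \ref{LE} bounds the right side of \eqref{BD} by $C$. In particular, $\|\nu_*v_x\|\le C$.

We can now apply Kanel's argument. On the set $S=\{x:v(t,x)\notin[\underline V/2,2\overline V]\}$ we have $\Phi(v)\le C\Phi(v/V)$. As $v(t,-\infty)\in[\underline V,\overline V]$,
\[
|\Psi(v(t,x))|\le C+\int_S|\Psi(v)_x|\le C+C\big\|\sqrt{\Phi(v/V)}\big\|\,\big\|(\nu_*+\sqrt{k_*})v_x\big\|\le C .
\]
By \eqref{kanel}, $C^{-1}\le v\le C$.

From here on, smooth functions of $(v,\theta)$ are bounded independently of $M$. So Lemma \ref{LE} and \eqref{BD} give all of \eqref{low} except the bound on $v_{xx}$. With \eqref{A4}, they also give $\|v_x\|_{6,2}\le C$. The remaining bound follows from \eqref{BD} and
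\[
\mathcal D\ge 2c\|v_{xx}\|^2-C\|v_x\|^3\|v_{xx}\|\ge c\|v_{xx}\|^2-C\|v_x\|^6 .\qedhere
\]
\end{proof}

\begin{Lemma}[Higher order estimates]\label{LH}
We have
\[
\|(v_{xx},\psi_x,\delta^{-1/2}\theta_x)\|_{\infty,2}+\|(u_{xx},\theta_{xx},v_{xxx})\|_{2,2}\le C .
\]
\end{Lemma}

\begin{proof}
Let $Y=1+\|v_{xx}\|_{\infty,2}^2+\|u_{xx}\|_{2,2}^2$. By \eqref{low}, \eqref{A4} and the Sobolev inequality,
\begin{equation}\label{Y}
\|v_x\|_{\infty,\infty}+\|u_x\|_{2,\infty}\le CY^{1/4},\qquad
\|(v_xu_x,\ v_xv_{xx},\ v_x^3,\ \pi_x)\|_{2,2}\le CY^{1/4}.
\end{equation}
For the cubic term we used $\|v_x^3\|\le\|v_x\|^2\|v_{xx}\|$.

We freeze the temperature in \eqref{mom} and \eqref{heat}, but keep the second-order coupling terms:
\begin{align}
\psi_t-\nu_*u_{xx}+k_*v_{xxx}+k_\theta v_x\theta_{xx}&=\mathcal R,\label{top1}\\
C_v\theta_t-\beta\theta_{xx}-\theta_-k_\theta v_xu_{xx}&=-p\psi_x+(nu_x-pU_x)+e_3.\label{top2}
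\end{align}
Here
\begin{align*}
\mathcal R&=\nu_*'v_xu_x-2k_*'v_xv_{xx}-\tfrac12k_*''v_x^3-\pi_x+e_2,\\
e_2&=\big((\nu-\nu_*)u_x+K-K_*\big)_x+k_\theta v_x\theta_{xx}-G,\\
e_3&=\beta_x\theta_x+(\theta-\theta_-)k_\theta v_xu_{xx}+\tfrac12\theta k_{\theta\theta}v_x^2\theta_t .
\end{align*}
By \eqref{point} and \eqref{thetat},
\[
|e_2|+|e_3|\lesssim\delta^{1/2}(\Lambda+|v_{xxx}|)+|\theta_x|(|z_x|+|v_{xx}|)+E .
\]
This is $o(1)$ in $L^2_{t,x}$ by \eqref{big} and \eqref{small}, because $\|\theta_xv_{xx}\|_{2,2}\le\|\theta_x\|_{\infty,2}\|v_{xx}\|_{2,\infty}$. In particular, $\|\mathcal R\|_{2,2}\le CY^{1/4}$.

Multiply \eqref{top1} by $-\psi_{xx}$. In all terms but the first, $\psi_{xx}$ may be replaced by $u_{xx}=v_{xt}$ with an error $o(1)$, since $\|U_{xx}\|_{2,2}=o(1)$. Using \eqref{low} and \eqref{Y}, we obtain
\begin{multline}\label{top3}
\Big[\frac12\int(\psi_x^2+k_*v_{xx}^2)\Big]_0^t+\iint\nu_*u_{xx}^2-\iint k_\theta v_xu_{xx}\theta_{xx}\\
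=\iint\Big(\frac12k_*'u_xv_{xx}^2-k_*'v_xv_{xx}u_{xx}-\mathcal Ru_{xx}\Big)+o(1)\le CY^{3/4}.
\end{multline}
The first term on the right was bounded by $C\|u_x\|_{2,\infty}\|v_{xx}\|_{\infty,2}\|v_{xx}\|_{2,2}$.

Next multiply \eqref{top2} by $-\theta_{xx}/\theta_-$. Since $|(nu_x-pU_x)_x|\lesssim(|u_x|+v_x^2)\Lambda+\tilde E$, an integration by parts gives
\begin{multline*}
\Big|\iint(nu_x-pU_x)\theta_{xx}\Big|\\
\lesssim\big(\|u_x\|_{2,\infty}+\|v_x\|_{4,\infty}^2\big)\|\Lambda\|_{2,2}\|\theta_x\|_{\infty,2}
+\|\tilde E\|_{4/3,1}\|\theta_x\|_{4,\infty}=o(1).
\end{multline*}
As $\|e_3-p\psi_x\|_{2,2}\le C$, Young's inequality yields
\begin{equation}\label{top4}
\Big[\frac{C_v}{2\theta_-}\|\theta_x\|^2\Big]_0^t+\iint\frac{\beta}{2\theta_-}\theta_{xx}^2+\iint k_\theta v_xu_{xx}\theta_{xx}\le C .
\end{equation}

When \eqref{top3} and \eqref{top4} are added, the terms with $k_\theta$ cancel. The initial terms are at most $C$ by (ii), \eqref{A1} and \eqref{A4}. Hence
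\[
Y+\|(\psi_x,\delta^{-1/2}\theta_x)\|_{\infty,2}^2+\|\theta_{xx}\|_{2,2}^2\le CY^{3/4},
\]
and so the left side is at most $C$.

It remains to multiply \eqref{top1} by $v_{xxx}$:
\[
\iint k_*v_{xxx}^2=\Big[\int\psi_xv_{xx}\Big]_0^t+\iint\psi_{xx}u_{xx}
+\iint\big(\mathcal R+\nu_*u_{xx}-k_\theta v_x\theta_{xx}\big)v_{xxx}.
\]
We now have $|v_x|\le C$, so the right side is at most $C+C\|v_{xxx}\|_{2,2}$. This gives the bound on $v_{xxx}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
The bounds on $\theta$ and $\mathcal C$ were noted after \eqref{point}, and Lemma \ref{LV} bounds $v$. Lemmas \ref{LW}, \ref{LV} and \ref{LH}, together with \eqref{A1} and \eqref{A4}, bound every term of $\mathcal N(T)$ by a constant independent of $M$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

By Theorem \ref{T3}, it is enough to prove the following lemma. The splitting into three regions in its proof comes from \cite{HLM}.

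\begin{Lemma}
If $\eta=\delta^{1/2}+\sigma\le1$, then the wave \eqref{composite} is $\eta$-admissible.
\end{Lemma}

\begin{proof}
By \eqref{curve}, $|\theta^m_\pm-\theta_\pm|\le C\delta\sigma$. Hence $|\theta_+^m-\theta_-^m|\le C\delta$, and Lemma \ref{Lc} applies to $Z^c$. Adding the estimates of Lemmas \ref{Lc} and \ref{Lr} gives \eqref{A1}, \eqref{A2} and the condition on $V_{xxx}$.

To prove \eqref{A3}, write $(Z_1,Z_2,Z_3)=(Z^r_-,Z^c,Z^r_+)$ and
\[
\mathcal I=\sum_{i=1}^3|Z-Z_i|\,\big(|Z_{i,x}|+|Z_{i,xx}|\big).
\]
Let $\Omega_1$, $\Omega_2$, $\Omega_3$ be the sets $\{x<-\lambda t\}$, $\{|x|\le\lambda t\}$, $\{x>\lambda t\}$. Outside $\Omega_2$ we have $\xi^2\ge\lambda^2(t-1)$. By Lemmas \ref{Lc} and \ref{Lr}, the factor $|Z-Z_i|$ is at most $C\eta$ everywhere, and at most $C\eta e^{-ct}$ on $\Omega_i$. The $L^1$ and $L^2$ norms of the other factor are at most $C$ on $\R$, and at most $Ce^{-ct}$ on $\R\setminus\Omega_i$. Thus
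\[
\|\mathcal I\|_{L^1}+\|\mathcal I\|\le C\eta e^{-ct}\le Cr .
\]

The waves $Z_1$ and $Z_3$ solve the Euler equations, and $p(Z_2)$ is constant. Therefore
\begin{align*}
G&=U^c_t+\sum_i\big(\nabla p(Z)-\nabla p(Z_i)\big)\cdot Z_{i,x},\\
\bar q&=\big(\beta(Z^c)\Theta^c_x\big)_x+\sum_i\big(P-p(Z_i)\big)U_{i,x},\\
H&=\big((\beta(Z^c)-\beta(Z))\Theta^c_x\big)_x-\big(\beta(Z)(\Theta_-^r+\Theta^r_+)_x\big)_x+\sum_i\big(P-p(Z_i)\big)U_{i,x}.
\end{align*}
With $E^c$ as in \eqref{Ec}, the pointwise bounds in \eqref{A3} consequently hold for
\[
E=C\Big(E^c+\mathcal I+r\sum_i|Z_{i,x}|+|Z_{1,xx}|+|Z_{3,xx}|\Big).
\]
Each summand has $L^1$ and $L^2$ norms at most $Cr$. This proves the lemma, and with it Theorem \ref{T2}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{P1}]
In this proof, constants may depend on $L$, $\delta$ and $Z$. Norms in time refer to $[t_0,t_0+\tau]$, where $\tau\le1$. With $a=\mathcal C/\theta$, $b=k_\theta v_x$ and $d=\beta/\theta$, the system reads
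\begin{equation}\label{lin}
\phi_t=\psi_x,\qquad \psi_t-\nu\psi_{xx}+k\phi_{xxx}+b\zeta_{xx}=F_1,\qquad a\zeta_t-d\zeta_{xx}-b\psi_{xx}=F_2 .
\end{equation}
Each $F_i$ is a finite sum of products $A(v,\theta,v_x)\chi_1\chi_2$ with $A$ smooth. The factor $\chi_1$ is a component of $(z_x,v_{xx},Z_t,Z_{xx},V_{xxx})$, and $\chi_2\in\{1,u_x,\theta_x\}$. For such products,
\begin{equation}\label{lower}
\|\chi_1\chi_2\|_{2,2}\le\tau^{1/4}\|\chi_1\|_{\infty,2}\|\chi_2\|_{4,\infty}.
\end{equation}

First regard \eqref{lin} as a linear system, with given $F_i$ and with the coefficients frozen at time $t_0$. These coefficients are bounded and have derivatives in $L^2$, and $\nu,k,a,d\ge c$. Multiply the second equation by $-\psi_{xx}+\epsilon\phi_{xxx}$ and the third by $-\zeta_{xx}$. The terms $b\psi_{xx}\zeta_{xx}$ cancel. For a small fixed $\epsilon>0$ we get
\begin{multline*}
\frac12\frac d{dt}\int\big(\psi_x^2+k\phi_{xx}^2+a\zeta_x^2-2\epsilon\psi_x\phi_{xx}\big)+c\|(\phi_{xxx},\psi_{xx},\zeta_{xx})\|^2\\
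\le C\|(F_1,F_2)\|^2+\|k_x\|\|\phi_{xx}\|_{L^\infty}\|\psi_{xx}\|+\|a_x\|\|\zeta_x\|_{L^\infty}\|\zeta_t\| .
\end{multline*}
Since $\|\zeta_t\|\le C\|(\psi_{xx},\zeta_{xx},F_2)\|$, the inequalities of Sobolev, Young and Gronwall bound the quantities on the left. The equations then bound $\tz_t$, and hence $\tz$ itself. Thus
\begin{equation}\label{maxreg}
\|\tz\|_X\le C\big(\|\tz(t_0)\|_{H^2\times H^1\times H^1}+\|(F_1,F_2)\|_{2,2}\big),
\end{equation}
with $C$ independent of $\tau$. This estimate is uniform along the segment from $(\nu,k,a,d,b)$ to $(1,1,1,1,0)$. At the latter point the Fourier transform solves the system. By the method of continuity, the frozen system is uniquely solvable in $X$.

For the nonlinear problem, move the differences between the true and the frozen coefficients to the right side of \eqref{lin}. For $\chi=v,\theta,v_x$,
\begin{equation}\label{coef}
\|\chi-\chi(t_0)\|_{\infty,\infty}\le C\tau^{1/4}\|\chi_t\|_{2,2}^{1/2}\|\chi_x\|_{\infty,2}^{1/2}.
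\end{equation}
The same inequality applies to the difference of two elements of $X$ with equal data.

Consider the elements of a fixed large ball of $X$ that take the given data at $t_0$. For small $\tau$, \eqref{coef} gives $v,\theta,\mathcal C\ge1/(2L)$ on this set. By \eqref{lower} and \eqref{coef}, the new right side maps the set into $L^2_{t,x}$ with size and Lipschitz constant at most $C\tau^{1/4}$. In view of \eqref{maxreg}, the contraction principle gives a solution. Any two solutions lie in a common ball, so the same estimate on successive short intervals gives uniqueness.
\end{proof}

\end{document}
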